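\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def \C {{\mathbb C}}
\def \Q {{\mathbb Q}}
\def \Ga {{\mathbb G}_a}
\def \Gm {{\mathbb G}_m}
\def \g {{\mathfrak g}}
\def \h {{\mathfrak h}}
\def \rat {\dashrightarrow}
\DeclareMathOperator \Lie {Lie}
\DeclareMathOperator \Pic {Pic}

\begin{document}
\title[Completeness of integrable Hamiltonian flows]
{Completeness of integrable Hamiltonian flows on algebraic
Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the form of all complete Liouville integrable flows on smooth
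complex affine Poisson varieties, in every dimension. The closure of a
regular trajectory is birational to a product of copies of $\C$ and $\C^*$ on
which the angle coordinates are triangular. Thus the solutions are iterated
exponential polynomials. As a corollary, if one nonresonant Hamiltonian of a
regular integrable system is complete, then all of them are.

We also treat integrable flows whose solutions are only meromorphic, and
obtain a converse to algebraic complete integrability. Such a flow is linear
on a commutative algebraic group along every recurrent trajectory of finite
order. For log-canonical Poisson structures, including that of the matrix
affine Poisson space, this holds along general trajectories with no
assumption on recurrence or growth.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
A Liouville integrable system on a complex algebraic Poisson variety
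$(M,\pi)$ of dimension $N$ and rank $2k$ is a set of functionally independent
rational functions $f_1,\ldots,f_{N-k}$ such that
\[
\{f_i,f_j\}=0, \quad 1\leq i,j\leq N-k.
\]
Let $h$ be a rational function which commutes with them. There are two
natural senses in which the Hamiltonian flow of $h$ may exist for all complex
times. It is \emph{complete} if $M$ is affine, $h$ is regular, and all
integral curves are entire. It has the \emph{Painlev\'e property} if the
integral curves through the points of a dense Zariski open set are
meromorphic on $\C$.

Kostant and Wallach \cite{KW} proved completeness for the Gelfand--Zeitlin
system on $\mathfrak{gl}_n^*(\C)$. Gekhtman and Yakimov \cite{GY} proved it
for every minor on the matrix affine Poisson space $(M_{m,n},\pi_{m,n})$, and
hence for the Kogan--Zelevinsky systems \cite{KZ} of type $A$. They also
constructed a rational Gelfand--Zeitlin system on $M_{n,n}$ with the
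Painlev\'e property. Lu and Mi \cite{LM} extended completeness to generalized
Bruhat cells. In \cite{GY} the equations of motion turn out to be triangular,
and the solutions are quasi-exponential:
\begin{equation}\label{quasi}
x(t)=\sum_a p_a(t)e^{\alpha_a t}, \quad p_a\in\C[t], \; \alpha_a\in\C.
\end{equation}
These results concern particular systems. Here we take up the inverse
question: what do completeness and the Painlev\'e property force on an
arbitrary integrable flow?

For the Painlev\'e property this question goes back to Kowalevski, see
\cite{Au}, and to Painlev\'e's study of the inversion of integrals of total
differentials \cite{P}. The expected answer is algebraic complete
integrability, that is, linear motion on a commutative algebraic group. Adler
and van Moerbeke \cite{AvM,AvMV} proved criteria of this kind for abelian
varieties. These require additional information on the Laurent solutions or
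on a projective embedding of the level set. Without integrability there is a
complete theory in dimension two, due to Brunella \cite{Br}, Guillot and
Rebelo \cite{GR}, and Guillot \cite{Gu}. Higher dimensions are described in
\cite{R} as wide open; see \cite{An} for complete vector fields on tori. Our
results hold in all dimensions, but we do assume integrability throughout. We
make no assumption on the flows of $f_1,\ldots,f_{N-k}$.

Let $p$ be a regular point of the integrable system (see \S\ref{integrable}),
and let $Z_p$ be the Zariski closure of the trajectory of $h$ through $p$.
Our first result concerns complete flows on smooth affine varieties. We show
that $Z_p$ is birational to a product of copies of $\C$ and $\C^*$, with
coordinates $x_1,\ldots,x_n$ that evolve by
\begin{equation}\label{tri}
x_j=a_j+e_jt+P_j(x_1,\ldots,x_{j-1}) \quad\mbox{or}\quad
x_j=\exp\big(a_j+e_jt+P_j(x_1,\ldots,x_{j-1})\big).
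\end{equation}
Here $a_j,e_j\in\C$, and the $P_j$ are regular functions on this product. So
is the restriction of every regular function on $M$. Thus a triangular
structure is always present, and theta functions never occur. Solutions of
exponential type have the form \eqref{quasi}. We deduce that a single
complete nonresonant Hamiltonian makes the whole system complete. These
results are proved in Section \ref{affine}.

They rest on a structure theorem for flows with the Painlev\'e property,
proved in Section \ref{mero}. In that case $Z_p$ is birational to a tower of
principal bundles whose structure groups are $\C$, $\C^*$ and abelian
varieties. We also show that every individual meromorphic trajectory through
a regular point is obtained by algebraic operations, quadratures,
exponentials and abelian functions. This holds even if the flow does not have
the Painlev\'e property.

Finally, in Section \ref{aci} we decide when the tower is a group. For an
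integrable flow with the Painlev\'e property we prove that

\smallskip
{\em $Z_p$ is birational to a commutative algebraic group, on which the flow
is a translation flow, in each of the following cases:

1. the trajectory of $p$ has finite order of growth and is recurrent (for
instance, it lies on a compact real Liouville torus);

2. $\pi$ is log-canonical with integer coefficients in some rational
coordinates, as $\pi_{m,n}$ is, and $p$ is a general point.}
\smallskip

\noindent
Neither assumption in the first case can be dropped.

The proofs use the generalized Albanese variety of Faltings and W\"ustholz
\cite{FW} and Noguchi's lemma on logarithmic derivatives \cite{N1}.
Proposition \ref{bloch} adapts the jet argument behind the Bloch--Ochiai
theorem \cite{Bl,N2} to groups with a vector part. The second case above
reduces to that theorem itself.

\section{Flat frames and towers of algebraic groups}\label{frames}
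Varieties are complex, irreducible and quasi-projective. An integral curve of
a rational vector field on $M$ is \emph{meromorphic} if it extends to a
holomorphic map from $\C$ to a projective closure of $M$. This property is
preserved by any rational map which is defined at some point of the curve.

\subsection{Integrable vector fields}\label{integrable}
We use the broad notion of integrability of \cite{Bo}. A rational vector
field $v$ on an $N$-dimensional variety $M$ is \emph{integrable} if we are
given rational vector fields $v_1,\ldots,v_k$ and rational functions
$f_1,\ldots,f_{N-k}$ such that:
\begin{itemize}
\item $v,v_1,\ldots,v_k$ commute and annihilate all $f_j$;
\item there is a \emph{regular point}, that is, a smooth point at which all
these data are regular, the $v_i$ are independent, and the $df_j$ are
independent.
\end{itemize}
For a Liouville integrable system, the $df_j$ span a maximal isotropic
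subspace at a general point. So we can number the $f_j$ in such a way that
the Hamiltonian fields $v_i=X_{f_i}$, $i\leq k$, are independent. Then
$v=X_h$ is integrable.

A \emph{flat frame} on a variety $Z$ is a closed rational $1$-form $\eta$,
with values in a vector space $E$, such that $\eta\colon T_qZ\to E$ is
bijective for general $q$. For $c\in E$ let $v_c$ be the rational vector
field with $\eta(v_c)=c$. These fields commute and preserve $\eta$.

\begin{lemma}\label{reduce}
Let $v$ be integrable and let $p$ be a regular point. Then the Zariski
closure $Z_p$ of the integral curve through $p$ has a flat frame $\eta$ such
that $v|_{Z_p}=v_e$ for some $e\in E$.
\end{lemma}
\begin{proof}
Let $V$ be the component through $p$ of the level set of the $f_j$ in the
regular locus. The $v_i$ form a commuting frame on $V$, so the dual
$\C^k$-valued form $\eta$ is closed. The function $\eta(v)$ is annihilated by
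all $v_i$, hence it is constant. The local flow of $v$ preserves $\eta$ and
$Z_p$. Therefore the rational map $q\mapsto\eta(T_qZ_p)$ from $Z_p$ to a
Grassmannian is constant along the integral curve, and so it is constant. Let
$E\subset\C^k$ be its value, and restrict $\eta$ to $Z_p$.
\end{proof}

From now on we study triples $(Z,\eta,e)$ and put $v=v_e$. We consider two
conditions on them:
\begin{itemize}
\item[(D)] some integral curve of $v$ is Zariski dense in $Z$;
\item[(P)] the integral curves of $v$ through the points of a dense Zariski
open subset of $Z$ are meromorphic.
\end{itemize}
The variety $Z_p$ always satisfies (D). We say that an integrable field has
the \emph{Painlev\'e property on} $U$ if $U$ is a dense Zariski open set of
regular points, and all integral curves through points of $U$ are
meromorphic. Then $Z_p$ satisfies (P) for every $p\in U$.

\subsection{Towers}
Call an algebraic group \emph{elementary} if it is $\Ga$, $\Gm$ or a nonzero
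abelian variety. By Chevalley's theorem, every commutative algebraic group of
positive dimension has an elementary subgroup.

\begin{definition}
Let $T$ be a smooth variety with a flat frame $\eta$ which is regular and
bijective at every point. We call $T$ a \emph{tower} if it is a point, or if
there is a principal bundle $T\to T'$ with elementary structure group $H$
such that:
\begin{itemize}
\item $\eta$ is $H$-invariant, so that it identifies $\Lie H$ with a subspace
$\h\subset E$;
\item $\eta \bmod \h$ is the pullback of a flat frame that makes $T'$ a
tower.
\end{itemize}
\end{definition}

A connected commutative algebraic group with its Maurer--Cartan form is a
tower.

\begin{lemma}\label{tower}
Let $T$ be a tower.

(a) All $v_c$ are complete. They identify the complex manifold $T$ with
$E/\Lambda$ for a discrete subgroup $\Lambda$.

(b) Every connected finite \'etale cover of $T$ is a tower.

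(c) If $v=v_e$ satisfies (D), then $T$ has no nonempty proper $v$-invariant
Zariski closed subset. In particular, every integral curve of $v$ is Zariski
dense.
\end{lemma}
\begin{proof}
We use induction on $\dim T$.

(a) An invariant vector field on a principal bundle is complete if its
projection is complete. The resulting action of $E$ is locally free with open
orbits, so it is transitive.

(b) We have $H=\h/(\Lambda\cap\h)$ and $T'=E/(\Lambda+\h)$. The cover is
$\tilde T=E/\tilde\Lambda$, where $\tilde\Lambda\subset\Lambda$ has finite
index. Put $\tilde H=\h/(\tilde\Lambda\cap\h)$ and
$\tilde T'=E/(\tilde\Lambda+\h)$. These are finite unramified covers of $H$
and $T'$, hence they are algebraic. The group $\tilde H$ is elementary, and
$\tilde T'$ is a tower. The projection $\tilde T\to\tilde T'$ and the action
of $\tilde H$ are lifts of morphisms through finite \'etale covers, so they
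are morphisms. They make $\tilde T$ a principal $\tilde H$-bundle.

(c) Let $Y\subset T$ be nonempty, closed and invariant. The Zariski closure
of a union of integral curves is invariant, because its ideal is stable under
$v$. By induction the image of $Y$ in $T'$ is dense. So $H\cdot Y$ contains a
dense Zariski open set, and it meets the dense integral curve. This curve
then lies in a translate of $Y$ by an element of $H$. Hence $Y=T$.
\end{proof}

\section{Meromorphic trajectories of integrable systems}\label{mero}

\subsection{The algebraic group of a flat frame}
For a connected commutative algebraic group $G$, write $\g=\Lie G$ and let
$\theta$ be the $\g$-valued Maurer--Cartan form. Let $G_u$ be the maximal
vector subgroup of $G$. The quotient $G/G_u$ is semi-abelian.

\begin{lemma}\label{alb}
Let $\eta$ be a flat frame on $Z$. There exist a connected commutative
algebraic group $G$, a rational map $a\colon Z\rat G$ and a linear map
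$\ell\colon\g\to E$ such that $\eta=\ell(a^*\theta)$ and
\begin{equation}\label{red}
\ker\ell \mbox{ contains no nonzero Lie algebra of an algebraic subgroup
of } G.
\end{equation}
\end{lemma}
\begin{proof}
This is a form of the construction in \cite{FW}. Take a smooth affine open
set $Z^\circ\subset Z$ on which $\eta$ is regular. Its quasi-Albanese map
$Z^\circ\to S$ induces an isomorphism on $H^1(\,\cdot\,,\C)$, see \cite{NW}.
Let $S^\natural\to S$ be the pullback of the universal vector extension of
the abelian quotient of $S$. The invariant $1$-forms on $S^\natural$ map
isomorphically onto $H^1(S^\natural,\C)=H^1(S,\C)$, cf.\ \cite{MM}.

Since $Z^\circ$ is affine, the quasi-Albanese map lifts to $S^\natural$. By
the algebraic de Rham theorem, each component of $\eta$ is the sum of the
pullback of an invariant form and the differential of a regular function.
This gives $a$ and $\ell$ for $G=S^\natural\times\Ga^{\dim E}$. To obtain
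\eqref{red}, divide $G$ by the largest connected algebraic subgroup whose Lie
algebra lies in $\ker\ell$.
\end{proof}

We fix $G$, $a$ and $\ell$ as in the lemma, and let $W\subset G$ be the
closure of $a(Z)$. The map $a\colon Z\rat W$ is generically finite, and
$\ell\theta$ is a flat frame on $W$. Every line in $\Lie G_u$ is the Lie
algebra of an algebraic subgroup, so $\ell$ is injective on $\Lie G_u$.

\begin{lemma}\label{entire}
Let $\gamma$ be a meromorphic integral curve of $v$ which meets the domain of
$a$. Then $g=a\circ\gamma$ extends to a holomorphic map $\C\to G$.
\end{lemma}
\begin{proof}
The map $g$ is meromorphic, and $\ell(g^*\theta)=e\,dt$. We work near a given
time, say $t=0$. The maximal connected linear subgroup of $G$ is
$\Gm^r\times G_u$. The quotient by it is an abelian variety, and the quotient
map has Zariski local sections. Hence, in additive notation,
\[
g(t)=g_0(t)+\lambda(t)+u(t).
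\]
Here $g_0$ is holomorphic at $0$, $\lambda$ is a cocharacter of $\Gm^r$, and
$u\in t^{-1}G_u[t^{-1}]$. The polar part of $g^*\theta$ is
$\lambda'(1)\,dt/t+du$, and $\ell$ annihilates it. By \eqref{red}, $\lambda$
is trivial and $u=0$.
\end{proof}

\subsection{One meromorphic trajectory}
We write $T(r,\,\cdot\,)$ for the Nevanlinna characteristic. All estimates
below hold as $r\to\infty$ outside a set of finite length. We use the
following result of Noguchi \cite[Lemma 2.3]{N1}. Let $\omega$ be a
logarithmic $1$-form on a smooth projective variety, and let $f$ be an entire
curve that is not contained in the polar divisor. Then
\begin{equation}\label{ldl}
m(r,f^*\omega/dt)=O\big(\log^+T(r,f)+\log r\big),
\end{equation}
where $m$ is the proximity function. This applies to invariant forms on
semi-abelian varieties.

Define a rational map
\[
\Phi=(a^*\theta)(v)\colon Z\rat\g.
\]

\begin{proposition}\label{bloch}
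Assume that $n=\dim Z\geq1$ and that $v$ has a Zariski dense meromorphic
integral curve $\gamma$.

(a) $W$ is invariant under translations by an algebraic subgroup of $G$ of
positive dimension.

(b) If $\gamma$ has finite order, then $\Phi\circ\gamma$ is a polynomial in
$t$.
\end{proposition}
\begin{proof}
Let $\bar g\colon\C\to S=G/G_u$ be the projection of the entire curve
$g=a\circ\gamma$. We have $\Phi\circ\gamma=g^*\theta/dt$ and $\ell\Phi=e$.
The map $\g\to\Lie S\oplus E$ is injective. So the components of
$\Phi\circ\gamma$ are linear combinations of constants and of the entire
functions $\bar g^*\omega/dt$, where $\omega$ is an invariant form on $S$.

Case 1: $\bar g$ is constant. Then $\Phi$ is constant, and $W$ lies in a
coset of $G_u$. Since $\dim G_u\leq\dim E=n$, the variety $W$ is this coset.

Case 2: $\bar g$ is not constant. Put $T(r)=T(r,\bar g)$. There are no
nonconstant morphisms from the affine line to $S$, so $T(r)/\log r\to\infty$.
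By \eqref{ldl} and the classical lemma on the logarithmic derivative, for
every $j\geq0$ the components of $(v^j\Phi)\circ\gamma$ have characteristic
\[
O(\log T(r)+\log r)=o(T(r)).
\]
If $\gamma$ has finite order, this bound is $O(\log r)$. This proves (b).

Let $K\subset\C(Z)$ be the field generated by the components of all
$v^j\Phi$. Composition with $\gamma$ embeds $\C(Z)$ in the field of
meromorphic functions on $\C$. The functions of characteristic $o(T(r))$ form
an algebraically closed subfield of the latter in the relative sense. It
cannot contain all coordinate functions of $\bar g$. Hence $K$ has
transcendence degree less than $n$.

Choose a smooth point $q$ on $\gamma$ at which $a$ is regular and $\eta$ is
bijective. The differentials at $q$ of the components of the $v^j\Phi$ span a
space of dimension less than $n$. So there is a nonzero $c\in E$ such that
\[
(v_cv^j\Phi)(q)=0 \quad\mbox{for all } j\geq0.
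\]
Put $\Psi=(a^*\theta)(v_c)$. Since $a^*\theta$ is closed and $[v,v_c]=0$, we
have $v\Psi=v_c\Phi$. Therefore $(v^{j+1}\Psi)(q)=0$ for all $j\geq0$. It
follows that $\Psi$ is constant along $\gamma$, and hence on $Z$. Its value
$\xi\in\g$ is nonzero, because $\ell(\xi)=c$. The invariant vector field
$\xi$ is tangent to $W$. So the stabilizer of $W$, which is an algebraic
subgroup, contains $\exp(\C\xi)$.
\end{proof}

Choose an elementary subgroup $H$ of the stabilizer of $W$, and put
$\h=\ell(\Lie H)$. The map $\ell$ is injective on $\Lie H$, because $\Lie H$
is tangent to $W$. The form $\ell\theta\bmod\h$ descends to a flat frame on
$W'=W/H\subset G/H$. We obtain
\begin{equation}\label{step}
Z\stackrel{a}{\rat}W\longrightarrow W', \quad \dim W'<\dim Z.
\end{equation}
The first map is generically finite, and the second is a principal
$H$-bundle. The field $v$ descends to an $H$-invariant field on $W$, and to
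the field $v'=v_{e+\h}$ on $W'$. The image of $\gamma$ is a Zariski dense
meromorphic integral curve of $v'$. If $Z$ satisfies (P), then so does $W'$.

\begin{theorem}\label{single}
Let $\gamma$ be a meromorphic integral curve of an integrable vector field
through a regular point. Then the coordinates of $\gamma$ are obtained from
constants by finitely many algebraic operations and operations
\[
u\mapsto\exp_H\Big(\int u\,dt\Big),
\]
where $H$ is an elementary group and $u$ takes values in $\Lie H$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{reduce}, and use \eqref{step} and induction on the
dimension. Over a finite extension of $\C(W')$ the bundle $W\to W'$ is
trivial. The $H$-component of an invariant vector field is then a
$\Lie H$-valued algebraic function on $W'$.
\end{proof}

\subsection{Flows with the Painlev\'e property}
Under (P) the algebraic operations and all singularities can be removed.

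\begin{lemma}\label{cover}
Let $(Z,\eta,e)$ satisfy (D) and (P). Let $Z\rat T$ be a dominant generically
finite map to a tower, such that $\eta$ is the pullback of the frame of $T$.
Then $Z$ is birational to a connected finite \'etale cover of $T$.
\end{lemma}
\begin{proof}
Let $\tilde T$ be the normalization of $T$ in $\C(Z)$. By purity of the
branch locus, it suffices to exclude ramification along a prime divisor.
Suppose that $\tilde T\to T$ has ramification index $m>1$ along such a
divisor. Near a general point of it the cover has the form
$(s,y)\mapsto(s^m,y)$.

By Lemma \ref{tower}(c), the divisor $s^m=0$ in $T$ is not $v$-invariant. So
we may assume that the integral curve $c$ in $T$ with $c(0)=(0,0)$ is
transversal to it. Lift $c$ to $\tilde T$ over a small sector at $t=0$. The
lift is an integral curve of $v$. It is Zariski dense because $c$ is, so it
is meromorphic by (P). Its $s$-coordinate is then a holomorphic $m$-th root
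of a function with a simple zero at $t=0$. This is impossible.
\end{proof}

\begin{theorem}\label{main}
If $(Z,\eta,e)$ satisfies (D) and (P), then $(Z,\eta)$ is birational to a
tower. In particular, this holds for $Z_p$ whenever an integrable vector
field has the Painlev\'e property on $U$ and $p\in U$.
\end{theorem}
\begin{proof}
We use induction on $\dim Z$, the case of a point being trivial. Consider
\eqref{step}. By induction there is a tower $T'$ with a birational map
$b\colon T'\rat W'\subset G/H$ that preserves the frames.

1. We claim that $b$ is a morphism to $G/H$. It extends to a morphism
$\bar b$ to a projective closure of $G/H$, defined outside a subset of $T'$
of codimension at least two. Let $q$ be a point of the domain of $\bar b$,
and let $c\colon\C\to T'$ be the integral curve of $v'$ through $q$.

By Lemma \ref{tower}(c), $c$ meets every dense Zariski open set. So on some
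disc $b\circ c$ is the projection of $a\circ\gamma$, for a meromorphic
integral curve $\gamma$ of $v$. By Lemma \ref{entire} this projection is an
entire curve in $G/H$. The identity theorem gives $\bar b(q)\in G/H$. Thus
$b$ is defined in codimension one. By Weil's extension theorem
\cite[Theorem 4.4.1]{BLR}, a rational map from a smooth variety to an
algebraic group with this property is a morphism.

2. Let $T=T'\times_{G/H}G$. This is a principal $H$-bundle over $T'$, and it
maps birationally onto $W$. The pullback of $\ell\theta$ to $T$ is regular
and $H$-invariant. It maps the vertical tangent spaces bijectively onto $\h$,
and modulo $\h$ it is the frame of $T'$. So $T$ is a tower.

3. Apply Lemma \ref{cover} to $Z\rat T$, and then Lemma \ref{tower}(b).
\end{proof}

\begin{example}\label{lift}
Every flat frame comes from a Liouville integrable system. On the cotangent
bundle, take the symbols of the $v_c$ as Hamiltonians. Their level sets are
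the graphs of the components of $\eta$, and on them the Hamiltonian fields
are the $v_c$. In particular, all towers occur in Theorem \ref{main}.
\end{example}

\begin{example}
One meromorphic trajectory is not enough for Theorem \ref{main}. On
$\C\times(\C^*)^3$ put $u=(x_2^2-1)/(x_1^2-1)$ and
\[
\eta=(ds,\; d\log x_1,\; d\log x_2-2\pi i s\,ds,\; d\log y-du), \quad
e=(1,\pi i,0,0).
\]
The curve $s=t$, $x_1=e^{\pi it}$, $x_2=e^{\pi it^2}$, $y=e^u$ is an entire
integral curve. It is Zariski dense, because its coordinates have strictly
increasing orders of growth. On a general integral curve $u$ has poles, and
$y$ has essential singularities.
\end{example}

\section{Complete integrable flows on affine varieties}\label{affine}
The main result of this section is:

\begin{theorem}\label{complete}
Let $v$ be a complete regular vector field on a smooth affine variety $M$.
Assume that $v$ is integrable, and let $p$ be a regular point. Then there
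exist a product $T=H_1\times\cdots\times H_n$ with $H_j\in\{\Ga,\Gm\}$ and
coordinates $x_j$, regular functions $P_j$ on
$H_1\times\cdots\times H_{j-1}$, and a birational morphism
$\beta\colon T\to Z_p$ with the following properties.

(a) In a suitable basis of $E$, the components of $\beta^*\eta$ are
\begin{equation}\label{normal}
\eta_j=dx_j-dP_j \;\mbox{ if } H_j=\Ga, \qquad
\eta_j=d\log x_j-dP_j \;\mbox{ if } H_j=\Gm.
\end{equation}

(b) The integral curve through $p$ is $\beta(x(t))$, where $x(t)$ is given by
\eqref{tri}.

(c) If this curve has exponential type, then its coordinates have the form
\eqref{quasi}.
\end{theorem}
\begin{proof}
By Theorem \ref{main} there is a tower $T$ with a birational map
$\beta\colon T\rat Z_p\subset M$. Write it as
$T=T_m\to T_{m-1}\to\cdots\to T_0$, where $T_0$ is a point and
$T_j\to T_{j-1}$ has structure group $H_j$.

1. The variety $T$ is quasi-affine. Let $f\in\C[M]$. Every integral curve in
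$T$ is Zariski dense. So $f\circ\beta$ restricts to an entire function on it,
by the completeness of $v$. Hence $f\circ\beta$ has no polar divisor, and
$\beta$ is a morphism. It intertwines the two flows. The set where $d\beta$
is not injective is therefore closed, proper and invariant. It is empty by
Lemma \ref{tower}(c). So $\beta$ is quasi-finite, and $T$ is quasi-affine by
Zariski's main theorem.

2. No $H_j$ is an abelian variety. Suppose otherwise, and take the largest
such $j$. Let $L$ be a line bundle on $T_j$ such that $L^{-1}$ is ample. We
show by descending induction on $i\geq j$ that

\smallskip
\noindent
{\em there is a line bundle $L_i$ on $T_i$ with a nonzero section, whose
Chern class in $H^2(T_i,\Q)$ is the pullback of $c_1(L)$.}
\smallskip

\noindent
For $i=m$ take the pullback of $L$. It has a nonzero section because $T$ is
quasi-affine.

Let $i>j$, and write $\rho\colon T_i\to T_{i-1}$. This is a $\Ga$- or
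$\Gm$-bundle over a smooth variety, so $L_i=\rho^*R$ for a line bundle $R$.
If $H_i=\Ga$, the leading coefficient of a nonzero section of $L_i$ along the
fibers is a nonzero section of $R$. If $H_i=\Gm$, then
$\rho_*L_i=\bigoplus_{d\in{\mathbb Z}}R\otimes Q^d$, where $\rho^*Q$ is
trivial. In both cases we find a line bundle $L_{i-1}$ which has a nonzero
section and satisfies $\rho^*L_{i-1}\cong L_i$.

By Lemma \ref{tower}(a), each $T_i$ is a quotient of a vector space by a
discrete subgroup $\Lambda_i$. Hence
$H^2(T_i,\Q)=\bigwedge^2\mathrm{Hom}(\Lambda_i,\Q)$. The fibers of $\rho$ are
connected, so $\Lambda_i\to\Lambda_{i-1}$ is surjective. Thus $\rho^*$ is
injective on $H^2(\,\cdot\,,\Q)$, and $L_{i-1}$ has the required Chern class.

Now choose a point at which the section of $L_j$ does not vanish. Take a
complete curve $C$ through this point in a fiber of $T_j\to T_{j-1}$. Then
$0\leq\deg L_j|_C=\deg L|_C<0$, a contradiction.

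3. We prove (a) by induction on $j$. Suppose that
$T_{j-1}=H_1\times\cdots\times H_{j-1}$, with frame \eqref{normal}. This
variety is affine and $\Pic(T_{j-1})=0$, so $T_j=T_{j-1}\times H_j$. Let
$\theta_j$ be $dx_j$ or $d\log x_j$. Choose a component $\zeta$ of the frame
of $T_j$ which agrees with $\theta_j$ on the fibers.

The form $\zeta-\theta_j$ is the pullback of a closed regular form on
$T_{j-1}$. Such a form is the sum of an exact form and a linear combination
of the forms $d\log x_i$ with $H_i=\Gm$. Since $d\log x_i=\eta_i+dP_i$, we
can subtract a linear combination of $\eta_1,\ldots,\eta_{j-1}$ from $\zeta$
and obtain $\theta_j-dP_j$.

4. The integral curve through $p$ meets the open set over which $\beta$ is an
isomorphism. So it is the image of an integral curve in $T$. Integrating
\eqref{normal} gives (b).

If the curve has exponential type, then so do the entire functions $x_j(t)$,
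which are rational functions of its coordinates. Those with $H_j=\Gm$ have no
zeros, so they have the form $ce^{\alpha t}$. By \eqref{tri}, the remaining
ones have the form \eqref{quasi}. This proves (c).
\end{proof}

Call an integrable field $v$ \emph{nonresonant} if the set of regular points
$p$ with $\dim Z_p=k$ does not have measure zero. These are the points whose
trajectory is Zariski dense in its component of the level set.

\begin{corollary}\label{all}
Let $M$ be smooth and affine, and let $v$ be integrable with
$v,v_1,\ldots,v_k$ regular on $M$. If $v$ is complete and nonresonant, then
all $v_i$ are complete. Hence they generate a holomorphic action of $\C^k$ on
$M$.
\end{corollary}
\begin{proof}
If $\dim Z_p=k$, then $v_i$ is one of the fields $v_c$ on $Z_p$. It is
complete on $T$, and $p\in\beta(T)$. So the integral curve of $v_i$ through
$p$ is entire.

Fix $f\in\C[M]$ and put $u_m=\frac1m\log|v_i^mf/m!|$. These functions are
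plurisubharmonic. They are locally uniformly bounded above, by the local
existence theorem. They tend to $-\infty$ on a set which does not have
measure zero, so no subsequence converges in $L^1_{\mathrm{loc}}$. By the
compactness theorem for subharmonic functions \cite[Theorem 3.2.12]{H},
$u_m\to-\infty$ locally uniformly on $M$. Thus the Taylor series of $f$ along
every integral curve of $v_i$ converges on $\C$.
\end{proof}

\begin{example}
The number of nested exponentials in \eqref{tri} is not bounded. On $\C^{2n}$
with canonical coordinates $x_j,y_j$, the polynomials
\[
f_i=\sum_{j\geq i}x_ix_{i+1}\cdots x_j\,y_j, \quad 1\leq i\leq n,
\]
form an integrable system with complete flows. It comes from the frame
$\eta_j=d\log x_j-dx_{j-1}$, $x_0=0$, as in Example \ref{lift}. Along the
flow of $f_1$ we have $x_1=c_1e^t$ and $x_j=c_je^{x_{j-1}}$ for $j>1$.
\end{example}

\section{Algebraic complete integrability}\label{aci}
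We say that $v$ is \emph{linear} on $Z$ if $Z$ is birational to a commutative
algebraic group on which $\eta$, and hence $v$, is translation invariant. If
$Z$ is a component of a level set, this is algebraic complete integrability
on it, in the generalized sense which allows noncompact groups. The integral
curves of a linear field are meromorphic of order at most two. We now prove
two converse statements.

Both rely on the following observation. Assume (D) and (P), and suppose that
$W$ is a coset of an algebraic subgroup of $G$. Then $W$ is a tower. By Lemma
\ref{cover}, $Z$ is birational to a connected finite \'etale cover of $W$,
which is again a commutative algebraic group. So $v$ is linear on $Z$.

\subsection{Trajectories of finite order}
An integral curve $\gamma$ is \emph{recurrent} if $\gamma(t_j)\to\gamma(0)$
for some sequence $t_j\to\infty$. Trajectories on compact real Liouville tori
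are recurrent.

\begin{theorem}\label{finite}
Let $v$ be integrable with the Painlev\'e property on $U$. Suppose that the
integral curve $\gamma$ through $p\in U$ has finite order. Then either $v$ is
linear on $Z_p$, or $v\tau=1$ for some $\tau\in\C(Z_p)$. If $\gamma$ is
recurrent, then $v$ is linear on $Z_p$.
\end{theorem}
\begin{proof}
We may assume that $\dim Z_p\geq1$. By Proposition \ref{bloch}(b),
$\Phi\circ\gamma$ is a polynomial.

If it is a constant $\xi$, then $a\circ\gamma$ is a translate of
$\exp(t\xi)$. So $W$ is a coset, and $v$ is linear. Otherwise some component
of some $v^j\Phi$ has degree one in $t$ along $\gamma$. A multiple $\tau$ of
this component satisfies $v\tau=1$ on $\gamma$, and hence on $Z_p$.

Let $\gamma$ be recurrent, and suppose that such a $\tau$ exists. Choose a
small $t_0$ such that $\tau$ is regular at $\gamma(t_0)$. Then
$\gamma(t_0+t_j)\to\gamma(t_0)$, while $\tau(\gamma(t_0+t_j))\to\infty$. This
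is a contradiction.
\end{proof}

Both hypotheses are needed. The trajectory $(t,e^{t^2})$ has finite order but
is not recurrent. For irrational real $\alpha$, the trajectory
$x_1=e^{it}$, $x_2=\exp(i\alpha t+x_1-x_1^{-1})$ lies on the compact torus
$|x_1|=|x_2|=1$ and has infinite order. Both are trajectories of complete
integrable flows by Example \ref{lift}, and neither flow is linear. For the
first flow, note that its orbit closure contains no complete curves and that
$e^{t^2}$ does not have exponential type.

\subsection{Log-canonical Poisson structures}
A Poisson structure is \emph{log-canonical} if $\C(M)$ has free generators
$y_1,\ldots,y_N$ such that $\{y_i,y_j\}=\omega_{ij}y_iy_j$ with constant
$\omega_{ij}$. We take $\omega_{ij}\in{\mathbb Z}$. This covers $\pi_{m,n}$
and the brackets with integer coefficients which are compatible with cluster
algebras \cite{GSV}.

\begin{theorem}\label{log}
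Let $\pi$ be log-canonical. Let $h$ commute with a Liouville integrable
system and have the Painlev\'e property. Then for all $p$ in a dense Zariski
open set, $Z_p$ is birational to a semi-abelian variety on which $X_h$ is
translation invariant.
\end{theorem}
\begin{proof}
1. We show that $\eta$ is logarithmic on a general level set. After a
monomial change of coordinates, $y_{2k+1},\ldots,y_N$ are Casimirs. The
symplectic forms of the leaves in the torus are then the restrictions of a
form
\[
\Omega=\sum_{i<j\leq2k}\sigma_{ij}\,d\log y_i\wedge d\log y_j, \quad
\sigma_{ij}\in\Q.
\]
Put $F=(f_1,\ldots,f_k,y_{2k+1},\ldots,y_N)$. The general fibers of $F$ are
spanned by $X_{f_1},\ldots,X_{f_k}$. So their components are those of the
level sets, and $\Omega$ vanishes on them.

Choose a smooth projective model $X$ of $M$ on which $F$ is a morphism to
${\mathbb P}^{N-k}$, and a simple normal crossing divisor $D\subset X$ which
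contains the zeros and poles of all $y_i$. Then $\Omega$ is logarithmic along
$D$. By generic smoothness, $F$ is smooth on $X$ and on all strata of $D$
along a general fiber $V$. Hence, near each point of $V$, the field
$\partial/\partial f_j$, $j\leq k$, lifts to a holomorphic vector field
$\xi_j$ tangent to $D$.

The restriction of $\iota_{\xi_j}\Omega$ to $V$ does not depend on the lift,
because $\Omega|_V=0$. So it is a global logarithmic form on $V$. The field
$\xi_j$ is tangent to the symplectic leaves, which gives
$\Omega(\xi_j,X_{f_i})=\pm\delta_{ij}$. Up to sign, these forms are therefore
the components of $\eta$.

2. Logarithmic forms on $V\setminus D$ are pullbacks of invariant forms under
the quasi-Albanese map. Restrict this map to $Z_p$, for a general point
$p\in V\setminus D$, and pass to a quotient as in the proof of Lemma
\ref{alb}. We obtain data $G$, $a$, $\ell$ in which $G$ is semi-abelian. By
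Lemma \ref{entire}, $W$ is the Zariski closure of an entire curve in $G$. The
logarithmic Bloch--Ochiai theorem \cite{N2} says that such a closure is a
coset of a semi-abelian subvariety. The observation at the beginning of this
section completes the proof.
\end{proof}

\begin{corollary}
Let $h$ be a polynomial on $(M_{m,n},\pi_{m,n})$ which commutes with a
Liouville integrable system and has a complete flow. Then the closure of a
general trajectory is birational to an algebraic torus, and the matrix
entries along it are finite sums $\sum_a c_ae^{\alpha_at}$.
\end{corollary}
\begin{proof}
Take for $T$ the semi-abelian variety of Theorem \ref{log}. By step 1 in the
proof of Theorem \ref{complete}, $\beta\colon T\to M_{m,n}$ is a morphism and
$T$ is quasi-affine. So $T$ is a torus, and the matrix entries are Laurent
polynomials on it.
\end{proof}

\end{document}
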